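\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hyp}{\mathbb H}
\newcommand{\ep}{\epsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title{Windows, convex hulls and skinning maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the relative bounded image theorem of Brock, Bromberg, Canary and Minsky: in a pared 3-manifold with incompressible boundary, a boundary curve lying off the window has bounded length throughout the image of the skinning map. The proof is a pigeonhole argument, based on a uniform bound for the number of lifts of a thick point that lie near the convex core of a boundary cover. It uses no model manifolds, curve complexes or geometric limits.
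\end{abstract}

\maketitle

\section{Introduction}

Thurston's proof of the Geometrization Theorem for Haken 3-manifolds assembles a hyperbolic manifold from hyperbolic pieces. The pieces must be deformed until they match, and the data to be matched are recorded by the \emph{skinning map}. For an acylindrical piece, his Bounded Image Theorem confines the values of this map to a compact set. Brock, Bromberg, Canary and Minsky \cite{BBCM} extended that theorem to all manifolds with incompressible boundary. Their argument uses the model manifolds from the proof of the Ending Lamination Theorem and a construction of compact cores from geometric limits. We prove their theorem, in full generality, by a counting argument that needs neither.

\medskip

Let $M$ be a compact, orientable, hyperbolizable 3-manifold with incompressible boundary, and let $AH_0(M)$ be the space of marked hyperbolic structures on its interior. For $\rho\in AH_0(M)$ and a non-toroidal component $S$ of $\partial M$, let $N_S$ be the cover of the hyperbolic manifold $N_\rho$ corresponding to $\pi_1(S)$. The top of $N_S\cong S\times\mathbb R$ is a copy of the part of $N_\rho$ facing $S$. The skinning map $\sigma_M$ sends $\rho$ to the end invariants of the bottoms of these covers. When $\rho$ is convex cocompact, $\sigma_M(\rho)$ is a point of Teichm\"uller space. In general it assigns to each boundary curve $\alpha$ a length $\ell_{\sigma_M(\rho)}(\alpha)\in[0,\infty]$.

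\medskip\noindent
{\bf Thurston's Bounded Image Theorem:} \emph{If $M$ is acylindrical and $\partial M$ contains no tori, then $\sigma_M$ takes the convex cocompact structures into a compact subset of Teichm\"uller space.}

\medskip

The first published proof is due to Kent \cite{Kent}. Essential annuli can destroy the conclusion, but they are confined to the characteristic submanifold, whose interval bundle part Thurston calls the \emph{window}. Write $\partial_{nw}M$ for the part of the non-toroidal boundary that lies outside the window. The theorem we reprove is the following.

\begin{theorem}[Brock--Bromberg--Canary--Minsky]\label{main}
Suppose that $M$ is a compact, orientable, hyperbolizable 3-manifold with incompressible boundary, and that $\alpha$ is a closed curve in $\partial_{nw}M$. Then
\[
\sup_{\rho\in AH_0(M)}\ell_{\sigma_M(\rho)}(\alpha)<\infty .
\]
\end{theorem}

As in \cite{BBCM}, one can restate this using the Fricke space $\mathcal F(W)$ of complete hyperbolic structures, of finite or infinite area, on the interior of a subsurface $W$.

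\begin{corollary}\label{maincor}
For every component $W$ of $\partial_{nw}M$, the skinning map induces a map $\sigma_M^W:AH_0(M)\to\mathcal F(W)$ whose image has compact closure.
\end{corollary}

We prove both statements for pared manifolds in Section \ref{proof}. The proof has two tools.

\subsubsection*{Length bounds}
A loop in $N_S$ that keeps a definite distance from the convex core can be pushed out to the conformal boundary with control on its length. Proposition \ref{length} thus reduces the theorem to finding a representative of $\alpha$ of bounded length that stays well outside the convex core of $N_S$, on the bottom side.

\subsubsection*{Uniform counts}
The covering $N_S\to N_\rho$ has bounded multiplicity near the convex core, over the thick part.

\medskip\noindent
{\bf Theorem \ref{count}.} \emph{Given $\ep$ and $r$, there is $n$, independent of $\rho$, such that an $\ep$-thick point of $N_\rho$ has at most $n$ preimages within distance $r$ of the convex core of $N_S$.}

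\medskip\noindent
{\bf Summary of the proof of Theorem \ref{main}:}
Suppose first that $M$ is acylindrical with no torus boundary. By Thurston's compactness theorem, a fixed bouquet of circles carrying $\pi_1(M)$ maps into the convex core of $N_\rho$ with bounded length. Its vertex lands at a thick point. Lift the bouquet to an infinite graph in $N_S$. At most $n$ vertices of this graph come near the convex core of $N_S$. On the other hand, acylindricity provides $n+1$ disjoint loops in the graph that are all homotopic to $\alpha$, and these can be chosen once and for all, before $\rho$ is given. One of them stays away from the convex core, and the length bound follows.

In general, compactness holds only off the window, and the loops may be forced to cross lifts of the window. We make each such crossing either inside a Margulis region or along a semicircle in a pleated surface. Among boundedly many concentric semicircles, the same count shows that one stays away from the convex core.

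\medskip\noindent
{\bf Relationship to earlier proofs:}
Kent \cite{Kent} extends the skinning map continuously to the compact space $AH(M)$, an approach limited to acylindrical manifolds. The proof in \cite{BBCM} builds compact cores of uniform geometry using \cite{AC,ACM}, counts the bounded length geodesics that meet such a core, and converts this count into a length bound through the models of \cite{ELC1,ELC2}. That proof is the starting point for ours. We count instead the lifts of a point that come near a convex core, and then no control on the ends of $N_S$ is needed. The iterated form of the Bounded Image Theorem, proved by Lecuire and Ohshika \cite{LO} with the help of \cite{BBCM}, is not treated here.

Like \cite{BBCM}, we take as given the classical structure theory of pared manifolds and their ends, and Thurston's Relative Compactness Theorem. Our one further input is the upper bound on injectivity radius in the convex core of a surface group (Theorem \ref{inj}). Theorem \ref{count} is a uniform relative of the Covering Theorem of Thurston and Canary \cite{Can}, and borrows its idea of playing many lifts of bounded loops against discreteness. Proposition \ref{length} is a crude form of Sullivan's comparison between the conformal boundary and the boundary of the convex core; see \cite{EM}.

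\section{Background}

This section states the results we take from the literature. It also records some elementary facts about how the boundary of $M$ sits in the universal cover.

\subsection{Deformation spaces and skinning maps}\label{deformation}

Throughout, $(M,P)$ is an oriented pared manifold in the sense of \cite{Morgan,CM}, and $G=\pi_1(M)$. Thus $P$ is a union of incompressible annuli and tori in $\partial M$ that can be realized as the cusps of a geometrically finite hyperbolic structure. We assume that the closure $\partial_0M$ of $\partial M\ssm P$ is incompressible, and we disregard the trivial cases in which $G$ is abelian. Closed curves are homotopically non-trivial but need not be simple.

Let $AH(M,P)$ be the space of conjugacy classes of discrete faithful representations $\rho:G\to\mathrm{PSL}_2(\mathbb C)$ that are parabolic on $P$. The subset $AH_0(M,P)$ consists of those induced by an orientation-preserving homeomorphism from $M$ to a relative compact core of $N_\rho=\Hyp^3/\rho(G)$ that takes $P$ to the boundaries of cusps.

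Fix a component $S$ of $\partial_0M$, put $H=\pi_1(S)$, and let $\rho\in AH_0(M,P)$. We write $\Lambda(\cdot)$ and $\Omega(\cdot)$ for the limit set and domain of discontinuity of the image of a subgroup under $\rho$. By Bonahon \cite{Bon}, $N_S=\Hyp^3/\rho(H)$ is homeomorphic to $\operatorname{int}(S)\times\mathbb R$ and has a top and a bottom end invariant. Each consists of a multicurve in $S$, the \emph{parabolic locus}, together with an ending lamination or a finite area hyperbolic structure on each complementary subsurface. The hyperbolic structures are the components of $\Omega(H)/H$, with their Poincar\'e metrics. We use the following standard facts.
\begin{enumerate}
\item[(E1)] The limit set $\Lambda(H)$ is connected.
\item[(E2)] A non-peripheral simple curve in $S$ with parabolic holonomy belongs to the top or the bottom parabolic locus.
\item[(E3)] The top of $N_S$ projects homeomorphically to the part of $N_\rho$ facing $S$. In particular, the components of $\Omega(H)$ over the top conformal boundary lie in $\Omega(G)$, and the top parabolic locus corresponds to cusps of $N_\rho$ other than those of $P$.
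\end{enumerate}

The $S$-coordinate of the skinning map $\sigma=\sigma_{(M,P)}$ is the bottom end invariant of $N_S$. For a closed curve $\alpha$ in $S$, the length $\ell_{\sigma(\rho)}(\alpha)$ is $0$ if $\alpha$ is homotopic into $\partial S$ or into the bottom parabolic locus. It is the hyperbolic length if $\alpha$ is homotopic into a subsurface carrying a hyperbolic structure, and it is $\infty$ in all other cases.

\subsection{Characteristic submanifold theory}

An interval bundle in $(M,P)$ is always understood to meet $\partial_0M$ in its associated $\partial I$-bundle. For the following form of the theorem of Jaco--Shalen \cite{JS} and Johannson \cite{Joh}, see \cite[\S11]{Morgan} and \cite[Ch.~5]{CM}.

\begin{theorem}\label{JSJ}
The characteristic submanifold $\Sigma$ of $(M,P)$ has the following properties.
\begin{enumerate}
\item Its frontier $\Fr\Sigma$ is a finite disjoint union of essential annuli with boundary in $\partial M\ssm P$.
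\item Each component of $\Sigma$ is an interval bundle over a surface of negative Euler characteristic, a solid torus, or a thickened torus containing a torus of $P$.
\item The closure $R$ of a component of $M\ssm\Sigma$ is of one of two kinds. Either $R$ is a collar $S^1\times I\times I$ joining an interval bundle to a solid or thickened torus, and the union of the three is not an interval bundle; or $(R,Q)$ is an acylindrical pared manifold, where $Q=\Fr R\cup(R\cap P)$.
\end{enumerate}
\end{theorem}

In the last case we call $R$ an \emph{acylindrical piece}. Thurston's Geometrization Theorem, applied to a double, gives $R\ssm Q$ a complete hyperbolic metric of finite volume with totally geodesic boundary.

The \emph{window} consists of the interval bundles in (2) and regular neighborhoods of the frontier annuli not parallel into them. Its complement in $\partial_0M$ is $\partial_{nw}(M,P)$. Every curve in $\partial_{nw}(M,P)$ is homotopic, within $\partial_0M$, into an acylindrical piece or into a solid or thickened torus of $\Sigma$.

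In the universal cover $\wt M$, call the components of the preimage of $\partial_0M$ \emph{sheets}, and those of the preimage of $\Fr\Sigma$ \emph{strips}. The stabilizers of sheets are the \emph{boundary subgroups}. Let $\wt S$ be the sheet stabilized by $H$. Each strip separates $\wt M$ and has infinite cyclic stabilizer, which preserves both of its boundary lines. These two lines lie in different sheets, since the frontier annuli are essential. It follows that a sheet meets each lift of a piece in Theorem \ref{JSJ} in a connected set.

\begin{lemma}\label{subgroups}
{\rm(1)} If an element $k$ of a boundary subgroup $J$ commutes with a non-trivial element of $H$, then $k\in H$.

{\rm(2)} At most two sheets are preserved by both of two non-commuting elements of $G$.
\end{lemma}

\begin{proof}
Realize $G$ as a geometrically finite group whose cusps are exactly $P$. The sheets then correspond equivariantly to the components of the domain of discontinuity, and these components are disks.

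(1) We may assume $k\ne1$. Let $A$ be the centralizer of $k$, and let $T$ be the quotient by $A$ of the sphere minus the fixed points of $A$. Then $T$ is a torus or a cylinder. The disks stabilized by $H$ and $J$ project to embedded annuli in $T$, which are disjoint or equal. Under $\pi_1(T)\to A$, their fundamental groups map onto the non-trivial groups $A\cap H$ and $A\cap J$. So the annuli are essential, hence isotopic, and $A\cap H=A\cap J$.

(2) This is the classical reason for having at most two invariant domains; compare \cite{Acc}. The two elements generate a non-elementary group, which contains loxodromics with three distinct attracting fixed points. Each of these points is accessible from any invariant disk: join a point of the disk to its image under the loxodromic, and iterate. Three invariant disks would therefore give an embedding of the graph $K_{3,3}$ in the sphere.
\end{proof}

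\subsection{Hyperbolic geometry}

Let $\Gamma$ be a torsion-free Kleinian group. Commutation is an equivalence relation on its non-trivial elements, and commuting non-trivial elements have the same fixed points. We say that $g$ \emph{moves} $x$ by $d(x,gx)$; this is a convex function of $x$. If $g$ has complex length $\ell+i\theta$ and $x$ is at distance $s$ from its axis, then
\begin{equation}\label{displacement}
\sinh^2\tfrac12 d(x,gx)=\sinh^2\tfrac{\ell}{2}\,\cosh^2s+\sin^2\tfrac{\theta}{2}\,\sinh^2 s .
\end{equation}
So sliding $x$ a distance $D\le s$ toward the axis divides $\sinh\frac12d(x,gx)$ by at least $\cosh D$. The same holds for sliding toward the fixed point of a parabolic.

A point is \emph{$\ep$-thick} if no non-trivial element moves it less than $\ep$. The following consequences of the Margulis Lemma and of volume comparison (see \cite{BM}) have constants independent of $\Gamma$.
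\begin{enumerate}
\item[(M1)] Points within distance $r$ of an $\ep$-thick point are $\ep'$-thick, for some $\ep'=\ep'(\ep,r)>0$.
\item[(M2)] For each $L$ there is $\ep(L)\in(0,\frac12)$ such that, if $g\ne1$ moves $x$ less than $\ep(L)$, then every element that moves $x$ at most $L$ commutes with $g$.
\item[(M3)] The number of elements that move an $\ep$-thick point at most $L$ is bounded in terms of $\ep$ and $L$.
\end{enumerate}

We also use pleated surfaces \cite[Ch.~5]{CEG}. Let $S'$ be a compact surface of negative Euler characteristic, and let $\rho$ be a discrete faithful representation of $\pi_1(S')$ that is parabolic on $\partial S'$. Then there are a complete finite area hyperbolic structure on $\operatorname{int}(S')$ and an equivariant $1$-Lipschitz map from its universal cover $\Hyp^2$ into the convex hull of the limit set. If $b$ represents a simple curve and $\rho(b)$ is loxodromic, the map can be chosen to take the axis of $b$ isometrically onto the axis of $\rho(b)$.

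\begin{theorem}[Injectivity radius bound]\label{inj}
There is $L_S$, depending only on $S$, with the following property. For any discrete faithful representation of $\pi_1(S)$ that is parabolic on $\partial S$, every point in the convex hull of the limit set is moved at most $L_S$ by some non-trivial element.
\end{theorem}

For closed $S$ this is due to Kerckhoff and Thurston \cite{KT} when there are no cusps, and to Fan \cite{Fan} when cusps are allowed. For general $S$ it is a special case of Bowditch \cite[Thm.~0.1]{Bow}, which bounds the radius of an embedded ball in a convex core in terms of the topology of the manifold. (If a ball centered in the core is not contained in it, then it meets the boundary of the core. That boundary is an incompressible hyperbolic surface of bounded area, so each of its points lies on an essential loop of bounded length.)

\subsection{Thurston's Relative Compactness Theorem}

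Thurston proved that, up to conjugacy, the representations in $AH(M,P)$ stay bounded on each component of the complement of the window. We use this in the following form.

\begin{theorem}[Thurston {\cite[Thm.~0.1]{Th3}}]\label{compact}
Let $F$ be a finite subset of the fundamental group of a component of the complement of the window. There is $L$ such that, for every $\rho\in AH(M,P)$, some point of $\Hyp^3$ is moved at most $L$ by every element of $\rho(F)$.
\end{theorem}

In particular, this applies to the acylindrical pieces and to the solid tori of $\Sigma$. Another approach is through the work of Morgan and Shalen \cite{MS}. Thurston's Theorem 0.1 also contains a second assertion, to which Ohshika \cite{Ohs} has given a counterexample. The first assertion, stated above, is unaffected, and it is the only one we use.

\section{Length bounds}\label{length bounds}

From now on $G$ acts on $\Hyp^3$ through some $\rho\in AH_0(M,P)$, which we drop from the notation. Constants may depend on $(M,P)$, but never on $\rho$. Let $C$ be the convex hull of $\Lambda(H)$ and $C_G$ the convex hull of $\Lambda(G)$. Call a point \emph{clear} if its distance from $C$ is at least $3$, and call a path clear if all its points are.

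\begin{proposition}\label{length}
Let $\alpha\in H$ be non-trivial. If a clear path of length $\ell$ joins a point $x_0\in C_G$ to $\alpha x_0$, then $\ell_{\sigma(\rho)}(\alpha)\le \ell+1$.
\end{proposition}

\begin{proof}
Let $\pi:\Hyp^3\to C$ be the nearest point retraction, which is $1$-Lipschitz. For a clear point $x$, let $u(x)$ be the endpoint of the geodesic ray from $\pi(x)$ through $x$. The map $u$ is $H$-equivariant.

Choose upper half-space coordinates with $x=(0,1)$ and $\pi(x)=(0,e^d)$, where $d\ge3$. Then $u(x)=0$. The hemisphere of radius $e^d$ supports $C$, so the disk $\Delta=\{|w|<e^d\}$ lies in $\Omega(H)$.

Let $x'=(w,t)$ be a clear point with $d(x,x')\le1$. Then $|w|\le\sinh1$ and $t\le e$, while $\pi(x')$ has height at least $e^2$. Hence the ray from $\pi(x')$ is descending when it passes $x'$, and it lands within $t$ of $w$. So $|u(x')|<4<e^d/5$. The Poincar\'e distance from $u(x)$ to $u(x')$ in $\Delta$ is therefore less than $\log\frac32<1$, and by the Schwarz Lemma the same holds in $\Omega(H)$.

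Cut the given path into at most $\ell+1$ arcs of length at most $1$. We find that $u(x_0)$ and $\alpha u(x_0)$ lie in one component $U$ of $\Omega(H)$, at Poincar\'e distance at most $\ell+1$. So $\alpha$ is represented by a loop of at most this length in the corresponding component of the conformal boundary.

Finally, take $x=x_0$ above. If $U$ lay over the top conformal boundary, then (E3) would give $\Delta\subset\Omega(G)$. The hemisphere over $\Delta$ would then separate $x_0$ from $C_G$, contrary to hypothesis. So $U$ lies over the bottom.
\end{proof}

\section{Uniform counts}\label{counts}

In this section we bound how often an orbit can come near $C$. We then use the bound to find clear paths in pleated surfaces.

\subsection{Counting lifts}

The idea is that a translate of $C$ passing near a thick point contributes two non-commuting elements that move the point a bounded amount. There are few such pairs, and each accounts for at most two translates.

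\begin{lemma}\label{pair}
For every $\ep>0$ there is $L$ such that each $\ep$-thick point $y\in C$ is moved at most $L$ by two non-commuting elements of $H$.
\end{lemma}

\begin{proof}
By Theorem \ref{inj}, some non-trivial $a\in H$ moves $y$ at most $L_S$. Choose upper half-space coordinates in which $a$ fixes $\infty$ and $y=(0,1)$. Since $y\in C$, the set $\Lambda(H)$ meets the closed unit disk. It is connected and contains $\infty$, so it meets both circles $|w|=1$ and $|w|=3$. We can thus choose $\xi\in\Lambda(H)$ with $|\xi|\le3$ and at distance at least $1$ from the finite fixed point of $a$, if there is one. The points $y_t=(\xi,t)$ lie in $C$. Moreover $d(y,y_1)\le 3$, so $y_1$ is $\ep'$-thick by (M1).

A non-trivial element $g$ commuting with $a$ has the form $w\mapsto\lambda w+\tau$. By the choice of $\xi$ we have $|g\xi-\xi|\ge|\lambda-1|\ge\bigl||\lambda|-1\bigr|$. Since
\[
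4\sinh^2\tfrac12d(y_t,gy_t)=\frac{|g\xi-\xi|^2+(|\lambda|-1)^2t^2}{|\lambda|\,t^2},
\]
it follows that
\[
\sinh\tfrac12d(y_t,gy_t)\ \ge\ \frac{\sinh\frac12d(y_1,gy_1)}{\sqrt2\,t}\ \ge\ \frac{\sinh(\ep'/2)}{\sqrt2\,t}.
\]
Fix $t<1$, depending only on $\ep'$ and $L_S$, so that the right side exceeds $\sinh(L_S/2)$. By Theorem \ref{inj}, some non-trivial $a'\in H$ moves $y_t$ at most $L_S$. It cannot commute with $a$, and it moves $y$ at most $L_S+2(3+|\log t|)$.
\end{proof}

\begin{theorem}\label{count}
Given $\ep,r>0$, there is $n=n(\ep,r)$ such that, for every $\ep$-thick point $x\in\Hyp^3$, at most $n$ cosets $Hg$ in $G$ satisfy $d(gx,C)\le r$.
\end{theorem}

\begin{proof}
Suppose $d(gx,C)\le r$. By (M1) and Lemma \ref{pair}, the point of $C$ nearest to $gx$ is moved at most $L=L(\ep,r)$ by two non-commuting elements of $H$. Hence the sheet $g^{-1}\wt S$ is preserved by two non-commuting elements of the set
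\[
B=\{k\in G: d(x,kx)\le L+2r\}.
\]
Distinct cosets give distinct sheets, so by Lemma \ref{subgroups}(2) there are at most $2|B|^2$ such cosets. By (M3), $|B|$ is bounded in terms of $\ep$ and $r$.
\end{proof}

\subsection{Pleated planes}

A \emph{pleated plane} $(J,f)$ consists of the fundamental group $J$ of an essential subsurface of $\partial_0M$, acting on $\Hyp^2$ with finite area quotient, and a $J$-equivariant $1$-Lipschitz map $f:\Hyp^2\to C_G$. Here $J$ may be any of the conjugates in $G$; it lies in a boundary subgroup. The area of $\Hyp^2/J$ is at most $2\pi|\chi(\partial_0M)|$. So we can fix $L_1\ge L_S+6$ such that, for every pleated plane, each point of $\Hyp^2$ is moved at most $L_1$ by a non-trivial element of $J$. Put $\ep_1=\ep(L_1)$. By Theorem \ref{inj},
\begin{equation}\label{unclear}
\text{a point that is not clear is moved at most $L_1$ by some $h\in H\ssm\{1\}$.}
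\end{equation}

\begin{lemma}\label{crowd}
There is $m$ with the following property. Let $(J,f)$ be a pleated plane, and let $z_1,\dots,z_m\in\Hyp^2$ be points whose images are not clear. Then $d(hz_i,z_j)\le L_1$ for some $h\in H\cap J$ and some $i,j$, where $h\neq1$ or $i\ne j$.
\end{lemma}

\begin{proof}
Suppose some $f(z_i)$ is not $\ep_1$-thick. Let $k\in J$ be a non-trivial element moving $z_i$ at most $L_1$. By \eqref{unclear} and (M2), $k$ commutes with a non-trivial element of $H$. So $k\in H$ by Lemma \ref{subgroups}(1), and we take $h=k$ and $j=i$.

Otherwise every $z_i$ projects into the $\ep_1$-thick part of $\Hyp^2/J$. By the area bound, this part is covered by a bounded number $m_0$ of disks of radius $\ep_1<\frac12$. Let $n=n(\ep_1,4)$ and $m=m_0n+1$. After renumbering, $z_1,\dots,z_{n+1}$ project into one disk. Choose $g_i\in J$ with $d(g_iz_1,z_i)\le1$ for $i\le n+1$. Then $d(g_if(z_1),C)\le4$, so Theorem \ref{count} gives $Hg_i=Hg_j$ for some $i\ne j$. The element $h=g_jg_i^{-1}$ lies in $H\cap J$, and $d(hz_i,z_j)\le2\le L_1$.
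\end{proof}

We will apply this on a part of a pleated plane where $H\cap J$ identifies almost nothing.

\begin{lemma}\label{halfplane}
Let $\wt A$ be a strip disjoint from $\wt S$, with stabilizer $\langle b\rangle$, and suppose that $b$ is not homotopic into $P$. Then there are a pleated plane $(J,f)$ with $b\in J$ and a set $E\subset\Hyp^2$ such that:
\begin{enumerate}
\item if $b$ is loxodromic on $\Hyp^3$, then $E$ is a half-plane bounded by the axis of $b$, and $f$ takes $\partial E$ isometrically onto the axis of $b$ in $\Hyp^3$;
\item if $b$ is parabolic on $\Hyp^3$, then it is parabolic on $\Hyp^2$, and $E=\Hyp^2$;
\item if $h\in H\cap J$ and $hE\cap E\ne\emptyset$, then $h\in\langle b\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the side of $\wt A$ in $\wt M$ not containing $\wt S$. We claim that if $h\in H$ and $hX\cap X\ne\emptyset$, then $h\in\langle b\rangle$. Both $X$ and $hX$ miss $\wt S$, and distinct strips are disjoint, so one of the two sets contains the other. Since $h$ preserves $\wt S$, the same finite number of strips separates $\wt S$ from $\wt A$ as from $h\wt A$. So the containment is not proper, and $h\wt A=\wt A$, as claimed.

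One boundary line of $\wt A$ lies in a sheet $\wt S'$ and covers a non-peripheral simple curve $\beta$ in a component $S'$ of $\partial_0M$. One side $E'$ of this line in $\wt S'$ lies in $X$.

If $b$ is loxodromic, let $J$ be the stabilizer of $\wt S'$, take a pleated surface realizing $\beta$, and let $E$ be the half-plane corresponding to $E'$. Then (3) follows from the claim.

If $b$ is parabolic, cut $\wt S'$ along the preimage of $\beta$, and let $J$ be the stabilizer of the component in $E'$ adjacent to $\wt A$. It is the group of a subsurface whose boundary curves are all parabolic, and we take any pleated surface for it. Every $h\in J$ satisfies $hX\cap X\neq\emptyset$, so (3) again follows from the claim.
\end{proof}

\subsection{Detours}

Call a non-trivial element $b\in G$ \emph{remote} if it commutes with no non-trivial element of $H$, and it either generates the stabilizer of a strip or is homotopic into $P$. The next lemma lets a clear path pass from one end of such a strip to the other, even when the direct route is blocked by $C$.

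\begin{lemma}\label{detour}
For every $L$ there are a number $r_L$ and an increasing function $K_L$ with the following property. Suppose that a remote element $b$ moves each of $x,x'\in\Hyp^3$ at most $L$, and that both points are at distance at least $r_L$ from $C$. Then $x$ and $x'$ are joined by a clear path of length at most $K_L(d(x,x'))$.
\end{lemma}

\begin{proof}
Choose $D$ with $\sinh(L/2)<\sinh(\ep_1/2)\cosh D$, and put $r_L=D+L_1+3$. Slide $x$ a distance $D$ toward the axis or parabolic fixed point of $b$, stopping early if it reaches the axis. By \eqref{displacement}, the resulting point $y$ either lies on the axis or is moved less than $\ep_1$ by $b$. Define $y'$ from $x'$ in the same way. The segments $[x,y]$ and $[x',y']$ stay at distance at least $L_1+3$ from $C$, so it remains to join $y$ to $y'$.

Suppose that $b$ is parabolic or has translation length less than $\ep_1$. Then $b$ moves $y$ and $y'$, and hence every point of $[y,y']$, less than $\ep_1$. If such a point were not clear, then by \eqref{unclear} and (M2), $b$ would commute with a non-trivial element of $H$. So $[y,y']$ is clear.

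Otherwise $y$ and $y'$ lie on the axis, and $b$ generates the stabilizer of a strip. This strip misses $\wt S$ because $b\notin H$. Take $(J,f)$ and $E$ from Lemma \ref{halfplane}, and identify $\partial E$ with the axis. By convexity, the points of the axis at distance less than $L_1+3$ from $C$ form an interval, which contains neither $y$ nor $y'$. If this interval misses $[y,y']$, then $[y,y']$ is clear and we are done. So assume that it lies inside $[y,y']$.

Consider the semicircles in $E$ centered at the midpoint of $[y,y']$, with radii
\[
\tfrac12d(y,y')+i(L_1+1),\qquad i=1,\dots,m.
\]
Suppose the $i$-th one contains a point $z_i$ whose image is not clear, for every $i$. Each $z_i$ is farther than $L_1$ from $\partial E$. Indeed, a point of $\partial E$ within $L_1$ of $z_i$ would lie outside $[y,y']$, hence at distance at least $L_1+3$ from $C$, and $f(z_i)$ would be clear. Now take $h,i,j$ from Lemma \ref{crowd}. Since $d(hz_i,z_j)\le L_1$, we have $hz_i\in E$. Thus $h\in H\cap\langle b\rangle=\{1\}$, and so $i\ne j$. This is impossible, because the semicircles are at least $L_1+1$ apart.

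Hence one of the semicircles has clear image. Travel outward from $y$ along the axis, around this semicircle, and back along the axis to $y'$. This path is clear, and its length is bounded in terms of $d(y,y')\le d(x,x')+2D$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Theorem \ref{main} is the case of the following statement in which $P$ is the union of the torus components of $\partial M$.

\begin{theorem}\label{main pared}
Suppose that $(M,P)$ is an oriented pared manifold with $\partial_0M$ incompressible, and that $\alpha$ is a closed curve in $\partial_{nw}(M,P)$. Then there is a constant $K$ such that $\ell_{\sigma(\rho)}(\alpha)\le K$ for every $\rho\in AH_0(M,P)$.
\end{theorem}

Let $S$ be the component of $\partial_0M$ containing $\alpha$, and regard $\alpha$ as an element of $H$. Step 1 treats curves in the solid and thickened tori of $\Sigma$. For a curve in an acylindrical piece, Step 2 constructs many disjoint representatives, and Step 3 shows that one of them gives a clear path.

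\subsubsection*{Step 1: Solid and thickened tori}
Suppose $\alpha$ lies in such a component $V$ of $\Sigma$. Since lengths are multiplied under taking powers, we may assume that $\alpha$ is the core of an annulus of $V\cap S$.

First let $\alpha$ be homotopic in $M$ into $P$. If it is not peripheral in $S$, then by (E2) and (E3) it belongs to the bottom parabolic locus. In either case $\ell_{\sigma(\rho)}(\alpha)=0$.

So assume that $\alpha$ is not homotopic into $P$. Then $V$ is a solid torus disjoint from $P$. Let $\wt V$ be the lift of $V$ that meets $\wt S$ in the band preserved by $\alpha$. Every strip bounding $\wt V$ has stabilizer $\langle\alpha\rangle$, and exactly two of these strips meet $\wt S$. If there are no others, then $V$ is an interval bundle over an annulus or a M\"obius band. In that case Theorem \ref{JSJ}(3) shows that $V$ adjoins only acylindrical pieces, so $\alpha$ is homotopic in $S$ into one of them and is covered by Steps 2 and 3.

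Otherwise some strip with stabilizer $\langle\alpha\rangle$ misses $\wt S$. Given $\rho$, take $(J,f)$ and $E$ from Lemma \ref{halfplane}, with $b=\alpha$. By Theorem \ref{compact}, the translation length $\ell$ of $\alpha$ is at most some $L\ge1$ independent of $\rho$. Define $\alpha$-invariant curves $c_s\subset E$, for $s\ge0$, as follows.
\begin{itemize}
\item If $\alpha$ is loxodromic, let $t_0\ge0$ be least with $\ell\cosh t_0\ge1$, and let $c_s$ be the curve at distance $t_0+s$ from $\partial E$.
\item If $\alpha$ is parabolic, let $c_s$ be the invariant horocycle whose quotient by $\langle\alpha\rangle$ has length $e^s$.
\end{itemize}
In both cases $d(c_s,c_{s'})=|s-s'|$, and $c_s/\langle\alpha\rangle$ has length at most $Le^s$. Also $2\sinh\frac12d(z,hz)\ge\cosh s$ for $z\in c_s$ and non-trivial $h\in\langle\alpha\rangle$. So for $s\ge L_1+1$, such an $h$ moves every point of $c_s$ more than $L_1$.

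Suppose that, for $i=1,\dots,m$, the curve $c_{i(L_1+1)}$ contains a point $z_i$ whose image is not clear. Take $h,i,j$ from Lemma \ref{crowd}. The $L_1$-ball about $z_j$ lies in $E$, so $hz_i\in E$ and hence $h\in\langle\alpha\rangle$. Since $h$ preserves each $c_s$, we get $i=j$, and then $h=1$. This is a contradiction. So one of these curves has clear image. The image lies in $C_G$, and Proposition \ref{length} gives
\[
\ell_{\sigma(\rho)}(\alpha)\le Le^{m(L_1+1)}+1 .
\]

\subsubsection*{Step 2: Chains in an acylindrical piece}
Now suppose $\alpha$ lies in an acylindrical piece $R$. Choose a lift $\wt R$ whose stabilizer $G_R$ contains $\alpha$ and which meets $\wt S$. Since $\wt R\cap\wt S$ is connected, its stabilizer is $H\cap G_R$.

Given a finite set $F\subset G_R$, define a \emph{chain} to be a sequence $g_0,\dots,g_k$ in $G_R$ with $g_k=\alpha g_0$ such that, for each $i<k$, one of the following holds:
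\begin{enumerate}
\item[(a)] $g_i^{-1}g_{i+1}\in F$;
\item[(b)] there is a remote element $b$ with $g_i^{-1}bg_i\in F$ and $g_{i+1}^{-1}bg_{i+1}\in F$.
\end{enumerate}
This notion, like the next lemma, does not involve $\rho$.

\begin{lemma}\label{chains}
There is a finite generating set $F$ of $G_R$ such that every finite collection of cosets $Hg$ is avoided by some chain.
\end{lemma}

\begin{proof}
Give $R\ssm Q$ its metric with totally geodesic boundary. Its universal cover $Z$ is obtained from an auxiliary copy of $\Hyp^3$ by deleting a locally finite family of open half-spaces with disjoint closures. Let $\Pi$ be the boundary plane corresponding to $\wt R\cap\wt S$, and put
\[
Z_t=\{z\in Z: d(z,\Pi)\ge t\},\qquad t>0.
\]

We first show that $Z_t$ is path connected. The points on the $Z$ side of $\Pi$ at distance at least $t$ from $\Pi$ form a path connected set. A path in this set meets only finitely many of the deleted half-spaces. If $\Pi'$ bounds one of them, then the points of $\Pi'$ at distance less than $t$ from $\Pi$ form a disk, a horodisk or the empty set, so $\Pi'\cap Z_t$ is path connected. The path can therefore be rerouted along these planes so as to lie in $Z_t$.

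Next choose an invariant family of disjoint horoballs at the parabolic fixed points of $G_R$, and let $Y$ be the complement in $Z$ of their interiors. Then $Y/G_R$ is compact. For each horoball $O$, let $b_O$ be a shortest non-trivial translation in its stabilizer. Fix $y_0\in Y$, and choose $D$ so large that:
\begin{itemize}
\item every point of $Y$ is within $D$ of the orbit $G_Ry_0$;
\item each $b_O$ moves the points of $\partial O$ at most $D$;
\item if $O$ is centered on the circle $\partial\Pi$, then $O\cap Z$ is within $D$ of $\Pi$;
\item the finite set $F=\{g\in G_R: d(y_0,gy_0)\le3D\}$ generates $G_R$.
\end{itemize}
The third condition can be met because, with the center of $O$ at infinity, $Z$ lies between $\Pi$ and a parallel vertical plane.

If $O$ is not centered on $\partial\Pi$, then $b_O$ is remote. Indeed, the cusps of $R\ssm Q$ come from frontier annuli and components of $P$, so $b_O$ generates the stabilizer of a strip or is homotopic into $P$. Suppose it commutes with a non-trivial $h\in H$. If the cusp has rank one, then $b_O$ lies in a boundary subgroup, so $b_O\in H$ by Lemma \ref{subgroups}(1). If it has rank two, then the cusp group is maximal abelian in $G$, so it contains $h$. In either case a parabolic fixing the center of $O$ lies in $H\cap G_R$ and so preserves $\Pi$. This puts the center on $\partial\Pi$, a contradiction.

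Let $t>D$. The limit set of $G_R$ is not contained in $\partial\Pi$, so $Z_t$ contains a point $p$ of the orbit of $y_0$. Join $p$ to $\alpha p$ by a path in $Z_t$. This path meets finitely many horoballs, none centered on $\partial\Pi$. Skipping its passages through them, we obtain points $p=p_0,\dots,p_k=\alpha p$ in $Y\cap Z_t$ such that consecutive points are within $D$ of each other or lie on the boundary of one of these horoballs. Choose $g_i\in G_R$ with $d(g_iy_0,p_i)\le D$ and $g_k=\alpha g_0$. Pairs of the first kind satisfy (a), and pairs of the second kind satisfy (b) with $b=b_O$. So we have a chain with $d(g_iy_0,\Pi)\ge t-D$ for all $i$.

For $g\in G_R$, the distance $d(gy_0,\Pi)$ depends only on the coset $Hg$, because $H\cap G_R$ preserves $\Pi$. Taking $t$ large proves the lemma.
\end{proof}

\subsubsection*{Step 3: Choosing a clear chain}
Let $F$ be given by Lemma \ref{chains}, and let $L$ be given for $F$ by Theorem \ref{compact}. Put
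\[
r=\max\{L+3,\ r_L\},\qquad n=n(\ep(L),r).
\]
By Lemma \ref{chains} we can fix $n+1$ chains, no two of which meet the same coset $Hg$. All these choices are independent of $\rho$.

Now let $\rho\in AH_0(M,P)$, and let $x$ be a point moved at most $L$ by every element of $F$. The nearest point retraction to $C_G$ is equivariant and $1$-Lipschitz, so we may assume that $x\in C_G$. Since $F$ generates a non-abelian group, (M2) shows that $x$ is $\ep(L)$-thick. By Theorem \ref{count}, at most $n$ cosets $Hg$ satisfy $d(gx,C)\le r$. Hence one of our $n+1$ chains, say $g_0,\dots,g_k$, has
\[
d(g_ix,C)>r\qquad\text{for all } i.
\]

In case (a), the segment from $g_ix$ to $g_{i+1}x$ has length at most $L$, and so it is clear. In case (b), the remote element $b$ moves both $g_ix$ and $g_{i+1}x$ at most $L$. By Lemma \ref{detour}, these points are joined by a clear path of length at most $K_L(L\,|g_i^{-1}g_{i+1}|)$, where $|\cdot|$ is word length with respect to $F$.

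Concatenating, we get a clear path from $g_0x\in C_G$ to $\alpha g_0x$. Its length is bounded in terms of $L$ and the $n+1$ fixed chains. Proposition \ref{length} now bounds $\ell_{\sigma(\rho)}(\alpha)$ independently of $\rho$, and this completes the proof of Theorem \ref{main pared}. \qed

\medskip

We finish with the pared form of Corollary \ref{maincor}. For an annulus $W$, the space $\mathcal F(W)=[0,\infty)$ records the length of the core curve.

\begin{corollary}
Under the hypotheses of Theorem \ref{main pared}, let $W$ be a component of $\partial_{nw}(M,P)$. Then the skinning map induces a map $\sigma^W:AH_0(M,P)\to\mathcal F(W)$ whose image has compact closure.
\end{corollary}

\begin{proof}
For an annulus this is Theorem \ref{main pared}. Otherwise, a curve filling $W$ has finite length in $\sigma(\rho)$. So $W$ is homotopic into a subsurface on which $\sigma(\rho)$ is a hyperbolic structure, and the cover corresponding to $\pi_1(W)$ defines $\sigma^W(\rho)$. Take the boundary curves of $W$, the curves of a pants decomposition, and one transversal to each interior pants curve. By the Collar Lemma and Fenchel--Nielsen coordinates, their total length is a proper function on $\mathcal F(W)$. By Theorem \ref{main pared}, this function is bounded on the image of $\sigma^W$.
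\end{proof}

\end{document}
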